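\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathrm B}
\newcommand{\ee}{\mathrm e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cc}{\mathfrak C}
\newcommand{\Cd}{\mathfrak C^{\diamond}}
\newcommand{\Cbar}{\overline{\mathfrak C}{}}
\newcommand{\Ep}{\mathcal E\ell\ell}
\newcommand{\Eo}{\mathcal E_0}
\newcommand{\pa}{\mathcal P}
\newcommand{\pmin}{\mathcal P^{\min}}
\newcommand{\Spe}{\mathfrak S}
\newcommand{\Alg}{\mathfrak A}

\title{Elliptic classes of link patterns by sorting}
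\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Weber attached an equivariant elliptic class to every Borel orbit of square-zero matrices. The class is computed by elliptic Demazure operations from a shortest presentation of a link pattern. His main theorem says that all such presentations give the same function.

We give a short proof. Sorting the sources of the arrows carries any shortest presentation to a canonical one, and each step of the sort is one application of the flip relation. The argument needs no normalization of the operations, no elimination of loose nodes and no table of cases. The braid and flip relations follow from three residues each, without birational geometry.
\end{abstract}

\maketitle

\section{Introduction}

Borisov and Libgober \cite{BoLi} defined the elliptic class of a variety with a boundary divisor by means of a resolution of singularities. If the resolution is a tower of fibrations over $\PP^1$, then the class is computed by operations of Demazure type, one for each fibration. Rim\'anyi and Weber \cite{RiWe} treated Schubert varieties in this way; see also \cite{LZZ}. The closures of Borel orbits of square-zero matrices have similar resolutions, found by Bender and Perrin \cite{BePe}. They were applied to Chern--Schwartz--MacPherson and motivic Chern classes in \cite{RuWe}, and to elliptic classes by Weber \cite{We}.
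\medskip

The orbits are indexed by link patterns. To build a resolution one chooses a shortest permutation $w$ carrying the minimal pattern to the given one, and then a reduced word for $w$. Neither choice is unique, and one has to show that neither affects the class. Our purpose is a simpler proof of the following result, whose central part is (iii). The notation is explained in \S\S\ref{patterns}--\ref{operations}.

\begin{theorem}[Summary, {\cite[Theorems 1.1 and 17.3]{We}}]\label{summary}
Let $m\geq 2r\geq0$.
\begin{enumerate}[(i)]
\item The algebra $\Alg_{m,r}$ is graded by quadratic forms. If $f\neq0$ is homogeneous, or \emph{pure}, then exactly one parameter $\nu$ makes $\Cc_i^\nu f$ pure, unless the required value is the pole $\nu=0$. The operation with this parameter is written $\Cd_i$.
\item The operations satisfy the quadratic relation \eqref{quadratic}, the braid relation \eqref{braid} and the flip relation \eqref{flip}.
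\item Let $\pa$ be any labelled link pattern of size $m$ and rank $r$. The function
$$\Ep(\pa)=\sigma^\mu\,\Cd_w\,\Ep(\pmin)$$
is the same for all presentations $\pa=\sigma^\mu w\pmin$ with $w$ of minimal length, and for all reduced words of $w$.
\item The operation $\Cd_i$ sends $\Ep(\pa)$ to $\Ep(s_i\pa)$ if $s_i$ makes the pattern longer, and to an explicit multiple of $\Ep(s_i\pa)$ otherwise.
\item For every orbit, upper-triangular or not, $\Ep(\pa)$ is the localized push-forward of the Borisov--Libgober class of a Bender--Perrin resolution, with the boundary multiplicities forced by purity.
\end{enumerate}
\end{theorem}

In \cite{We} part (iii) is reached indirectly. The operations are first divided by scalar factors so that they become involutions, and independence is proved for the normalized classes. The product of the factors must then be shown independent too. For this the pattern is enlarged until it has no loose nodes, and pairs of arrows are checked against a table of the twelve patterns with $m=4$, $r=2$. The braid relation is expanded into theta function identities quoted from \cite{RiWe,RTV}. The flip relation is derived from two explicit resolutions and the invariance theorem of \cite{BoLi}, which rests on weak factorization; an identity of \cite{RTV} is mentioned as an alternative.
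\medskip

We work with the unnormalized operations only. If a shortest $w$ reverses two neighbouring sources, then the crossing of these sources can be performed first, and the flip relation trades it for the crossing of the corresponding targets. The new permutation is no longer than $w$, so it is shortest again. Repeating this sorts the sources, and a pattern has only one sorted presentation. This is the whole deduction of (iii) from (ii); see Theorem \ref{main}. The relations in (ii) are proved directly by comparing poles. Apart from the elementary properties of $\theta$ and $\wp$, the only result quoted in the proof of (i)--(iv) is that reduced words of a permutation are connected by braid moves.
\medskip

The definitions, Lemma \ref{admissible} and the reduction of the flip relation to four nodes are taken from \cite{We}; we include the proofs. The operator $\Cc_i^\nu s_i$ is the $R$-operator of Shibukawa and Ueno \cite{ShUe}, so the braid relation is originally their theorem. Comparison of poles is the classical method for such identities, used for instance in \cite{FePa}. Shortest presentations were studied, as minimal elements of cosets, by Chaput, Fresse and Gobet \cite[\S3]{CFG}. Chapelier-Laget and Gobet \cite[Theorem 1.1]{ChGo} proved for general Coxeter groups that two such elements are joined by a chain of minimal ones. Our sorting is an elementary instance of that fact, proved here directly. The point we add is that each link of the chain is exactly one unnormalized flip relation.

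\tableofcontents

\section{Link patterns and their presentations}\label{patterns}

Throughout, $m\geq2r\geq0$ and $n=m-r$. We write $s_i$ for the transposition $(i,i+1)$, and $\ell(w)$ for the length of a permutation. Recall that $\ell(ws_i)=\ell(w)-1$ if $w(i)>w(i+1)$, and $\ell(ws_i)=\ell(w)+1$ otherwise.
\medskip

A \emph{labelled link pattern} $\pa=((a_1,b_1),\dots,(a_r,b_r))$ consists of $r$ numbered arrows $a_k\to b_k$ whose $2r$ ends are distinct nodes in $\{1,\dots,m\}$. The other nodes are \emph{loose}. Let $N_\pa$ be the matrix sending $e_{a_k}$ to $e_{b_k}$ and the other basis vectors to zero. With the labels forgotten, these matrices represent the orbits of the Borel group $\B\subset\mathrm{GL}_m$ on square-zero matrices of rank $r$, see \cite{BoRe}. The minimal pattern is
$$\pmin=\big((n+1,1),(n+2,2),\dots,(n+r,r)\big)\,.$$

A permutation $w\in\Spe_m$ acts on patterns by moving the nodes. For $\sigma\in\Spe_r$ let $\sigma^\mu$ replace each label $k$ by $\sigma(k)$. The two actions commute. Exchanging the targets of two arrows has the same effect as exchanging their sources and their labels. Thus
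\begin{equation}\label{patternflip}
s_k\,\pmin=s_k^\mu\, s_{n+k}\,\pmin\qquad\text{for }1\leq k<r\,.
\end{equation}

\begin{definition}
A \emph{presentation} of $\pa$ is a pair $(\sigma,w)\in\Spe_r\times\Spe_m$ with $\pa=\sigma^\mu w\pmin$. It is \emph{shortest} if $\ell(w)$ takes the least possible value, denoted by $\ell(\pa)$. It is \emph{sorted} if $w$ is increasing on the loose nodes $r+1,\dots,n$ and increasing on the sources $n+1,\dots,m$.
\end{definition}

Each pattern has exactly one sorted presentation. Indeed, monotonicity determines $w$ on the loose nodes and on the sources. The arrow of $\pa$ starting at $w(n+k)$ then determines $w(k)$ as its target and $\sigma(k)$ as its label.

\section{The function $F$}\label{functionF}

Fix $\tau$ in the upper half-plane. Put $\Lambda=\Z+\Z\tau$ and $\ee(z)=\exp(2\pi\mathrm i z)$. Let $\theta$ be the odd Jacobi theta function and $\wp$ the Weierstrass function of $\Lambda$, and let
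$$F(x,y)=\frac{\theta'(0)\,\theta(x+y)}{\theta(x)\,\theta(y)}\,.$$
This is $\delta(\ee(x),\ee(y))$ in the notation of \cite{We}; we write all variables additively. The function $F$ is symmetric, and
\begin{gather*}
F(-x,-y)=-F(x,y)\,,\\
F(x+1,y)=F(x,y)\,,\qquad F(x+\tau,y)=\ee(-y)F(x,y)\,.
\end{gather*}
Its poles in $x$ are simple and lie in $\Lambda$. The residue at $x=0$ is $1$.

We say that a meromorphic function $g(z)$ has \emph{exponent} $c$ if $g(z+1)=g(z)$ and $g(z+\tau)=\ee(-c)g(z)$. Its poles need only be examined modulo $\Lambda$. Whenever one variable is singled out, the others are taken to be generic.

\begin{lemma}\label{vanishing}
An entire function with exponent $c\notin\Lambda$ is zero.
\end{lemma}

\begin{proof}
Its Fourier coefficients satisfy $g_k\,(\ee(k\tau)-\ee(-c))=0$, and the second factor is nonzero.
\end{proof}

We need two classical identities, due to Fay and Weierstrass.

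\begin{lemma}
We have
\begin{gather}
F(-b,\alpha-\beta)F(a+b,\alpha)+F(a,\alpha)F(b,\beta)=F(a,\alpha-\beta)F(a+b,\beta)\,,\label{fay}\\
F(x,y)F(x,-y)=\wp(x)-\wp(y)\,.\label{weierstrass}
\end{gather}
\end{lemma}

\begin{proof}
Each term of \eqref{fay} has exponent $\alpha$ in $a$. Both sides have residue $F(b,\beta)$ at $a=0$ and residue $F(-b,\alpha-\beta)$ at $a=-b$, so Lemma \ref{vanishing} applies to their difference. Both sides of \eqref{weierstrass} are even elliptic functions of $x$, with a single pole and leading term $x^{-2}$. Their difference is therefore constant, and it vanishes at $x=y$.
\end{proof}

\section{Pure functions and Demazure operations}\label{operations}

The algebra $\Alg_{m,r}$ is generated by the functions $F(\xi,\nu)$. Here $\xi$ is a nonzero integral linear form in $u,x_1,\dots,x_m$, and $\nu$ is a nonzero integral linear form in $h,\mu_1,\dots,\mu_r$. Permutations act by $w(x_j)=x_{w(j)}$ and $\sigma^\mu(\mu_k)=\mu_{\sigma(k)}$.

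The \emph{type} of a product $\prod F(\xi_j,\nu_j)$ is the quadratic form $\sum\xi_j\nu_j$. A linear combination of products of one type is \emph{pure}. Write this type as
$$c_0u+c_1x_1+\dots+c_mx_m\,,$$
with $c_j$ linear in $h,\mu_1,\dots,\mu_r$. The shifts of $u,x_1,\dots,x_m$ by $\tau$ multiply the function by $\ee(-c_0),\dots,\ee(-c_m)$ respectively. Different types give different systems of eigenvalues, so the types grade $\Alg_{m,r}$. We call the forms
$$v_j=c_j+jh\,,\qquad 1\leq j\leq m\,,$$
the \emph{weights} of the function, or of its graded piece. For $1\leq i<m$ the Demazure operation with parameter $\nu\neq0$ is
$$\Cc_i^\nu f=F(x_{i+1}-x_i,\nu)\,f+F(x_i-x_{i+1},h)\,s_if\,.$$

\begin{lemma}\label{admissible}
Let $f\neq0$ be pure. Then $\Cc_i^\nu f$ is pure if and only if $\nu=v_i-v_{i+1}$. In that case the operation exchanges the weights $v_i$, $v_{i+1}$ and keeps the others.
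\end{lemma}

\begin{proof}
Both summands are nonzero. Their types exceed the type of $f$ by
$$(x_{i+1}-x_i)\,\nu\qquad\text{and}\qquad(x_{i+1}-x_i)(c_i-c_{i+1}-h)\,,$$
and $c_i-c_{i+1}-h=v_i-v_{i+1}$. When the types agree, the new weights at the places $i$, $i+1$ are $v_i-\nu=v_{i+1}$ and $v_{i+1}+\nu=v_i$.
\end{proof}

This proves Theorem \ref{summary}(i). On each graded piece with $v_i\neq v_{i+1}$ we put $\Cd_i=\Cc_i^{v_i-v_{i+1}}$. Renaming the variables $\mu_k$ in a function renames them in its weights, so \emph{$\Cd_i$ commutes with every $\sigma^\mu$}.
\medskip

The class of the minimal pattern is the product
\begin{equation}\label{start}
\Eo=\Ep(\pmin)=\prod_{k=1}^rF(u+x_k-x_{n+k},\mu_k)\prod_{1\leq k<j\leq r}F(u+x_k-x_{n+j},h)\,.
\end{equation}
Its weights are
\begin{equation}\label{weights}
v_k=rh+\mu_k\,,\qquad v_j=jh\,,\qquad v_{n+k}=(n+1)h-\mu_k\,,
\end{equation}
where $1\leq k\leq r<j\leq n$. They are pairwise distinct, so any sequence of operations $\Cd_i$ can be applied to $\Eo$.

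\section{The quadratic and braid relations}

\begin{theorem}\label{relations}
The following identities of operators hold:
\begin{gather}
\Cc_i^{\nu}\,\Cc_i^{-\nu}=\wp(h)-\wp(\nu)=F(h,\nu)F(h,-\nu)\,,\label{quadratic}\\
\Cc_i^{\alpha}\,\Cc_{i+1}^{\alpha+\beta}\,\Cc_i^{\beta}=\Cc_{i+1}^{\beta}\,\Cc_i^{\alpha+\beta}\,\Cc_{i+1}^{\alpha}\,.\label{braid}
\end{gather}
\end{theorem}

\begin{proof}
Put $z=x_{i+1}-x_i$. In $\Cc_i^\nu\Cc_i^{-\nu}$ the coefficient of $s_i$ is
$$F(-z,h)\big(F(z,\nu)+F(-z,-\nu)\big)=0\,.$$
By \eqref{weierstrass}, the coefficient of the identity is
$$F(z,\nu)F(z,-\nu)+F(h,z)F(h,-z)=\wp(h)-\wp(\nu)\,.$$

For \eqref{braid} we may take $i=1$ and treat $\alpha,\beta$ as complex variables. Write the left side minus the right side as $\Delta=\sum_{w\in\Spe_3}d_w\,w$, with meromorphic coefficients $d_w$. The residue of $\Cc_j^\nu$ at $\nu=0$ is the identity operator. Hence the residues of $\Delta$ at its possible simple poles $\alpha=0$, $\beta=0$ and $\alpha+\beta=0$ are
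$$\Cc_2^\beta\Cc_1^\beta-\Cc_2^\beta\Cc_1^\beta\,,\qquad
\Cc_1^\alpha\Cc_2^\alpha-\Cc_1^\alpha\Cc_2^\alpha\,,\qquad
\Cc_1^\alpha\Cc_1^{-\alpha}-\Cc_2^{-\alpha}\Cc_2^\alpha\,.$$
All three vanish, the last one by \eqref{quadratic}.

Let $X_j$ be multiplication by $\ee(x_j)$. The definition of the operations gives $\Cc_j^{\nu+1}=\Cc_j^\nu$ and
$$\Cc_j^{\nu+\tau}=X_j\,\Cc_j^\nu\,X_{j+1}^{-1}=X_{j+1}^{-1}\,\Cc_j^\nu\,X_j\,.$$
By the first expression, shifting $\alpha$ by $\tau$ turns $\Delta$ into $X_1\Delta X_3^{-1}$. By the second, shifting $\beta$ turns it into $X_3^{-1}\Delta X_1$. So $d_w$ is entire with exponent $x_{w(3)}-x_1$ in $\alpha$, and entire with exponent $x_3-x_{w(1)}$ in $\beta$. Lemma \ref{vanishing} gives $d_w=0$ unless $w(3)=1$ and $w(1)=3$. The remaining permutation $s_1s_2s_1=s_2s_1s_2$ has the coefficient $\prod_{1\leq j<k\leq3}F(x_j-x_k,h)$ on both sides of \eqref{braid}.
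\end{proof}

\begin{corollary}\label{words}
On pure functions with pairwise distinct weights, the composition $\Cd_w=\Cd_{i_1}\cdots\Cd_{i_\ell}$ is the same for all reduced words $w=s_{i_1}\cdots s_{i_\ell}$.
\end{corollary}

\begin{proof}
By Lemma \ref{admissible}, the compositions $\Cd_i\Cd_{i+1}\Cd_i$ and $\Cd_{i+1}\Cd_i\Cd_{i+1}$ are the two sides of \eqref{braid} with $\alpha=v_{i+1}-v_{i+2}$ and $\beta=v_i-v_{i+1}$. For $|i-j|>1$ the operations $\Cd_i$ and $\Cd_j$ involve disjoint pairs of nodes, so they commute. Any two reduced words of $w$ are connected by these two kinds of moves \cite[Theorem 3.3.1]{BjBr}.
\end{proof}

\section{The flip relation}

The equality of patterns \eqref{patternflip} has an exact counterpart for functions.\footnote{We state it as in \cite[Corollary 16.1]{We}. In the version displayed in \cite[\S10]{We}, the parameter on the right-hand side should be inverted.}

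\begin{theorem}
For $1\leq k<r$,
\begin{equation}\label{flip}
\Cd_k\,\Eo=s_k^\mu\,\Cd_{n+k}\,\Eo\,.
\end{equation}
\end{theorem}

\begin{proof}
Put $\alpha=\mu_k$, $\beta=\mu_{k+1}$ and
$$t_1=x_k\,,\quad t_2=x_{k+1}\,,\quad y_1=x_{n+k}-u\,,\quad y_2=x_{n+k+1}-u\,.$$
Then
$$\Eo=M\cdot F(t_1-y_1,\alpha)\,F(t_2-y_2,\beta)\,F(t_1-y_2,h)\,,$$
where the product $M$ of the remaining factors of \eqref{start} is fixed by each of $s_k$, $s_{n+k}$ and $s_k^\mu$. By \eqref{weights} the parameters of $\Cd_k$ and $\Cd_{n+k}$ are $\alpha-\beta$ and $\beta-\alpha$. After division by $M$ the claim is $L_1+L_2=R_1+R_2$, where
\begin{align*}
L_1&=F(t_2-t_1,\alpha-\beta)\,F(t_1-y_1,\alpha)\,F(t_2-y_2,\beta)\,F(t_1-y_2,h)\,,\\
L_2&=F(t_1-t_2,h)\,F(t_2-y_1,\alpha)\,F(t_1-y_2,\beta)\,F(t_2-y_2,h)\,,\\
R_1&=F(y_2-y_1,\alpha-\beta)\,F(t_1-y_1,\beta)\,F(t_2-y_2,\alpha)\,F(t_1-y_2,h)\,,\\
R_2&=F(y_1-y_2,h)\,F(t_1-y_2,\beta)\,F(t_2-y_1,\alpha)\,F(t_1-y_1,h)\,.
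\end{align*}
As functions of $t_2$, all four terms have exponent $\alpha$. Their poles are simple and lie among three points.
\begin{itemize}
\item At $t_2=t_1$ only $L_1$ and $L_2$ are singular, and their residues are opposite.
\item At $t_2=y_1$ only $L_2$ and $R_2$ are singular, and their residues are equal.
\item At $t_2=y_2$ the term $R_2$ is regular. The residues of $L_1$, $L_2$, $R_1$ are $F(t_1-y_2,h)$ times the three terms of \eqref{fay}, with $a=y_2-y_1$ and $b=t_1-y_2$.
\end{itemize}
Thus $L_1+L_2-R_1-R_2$ is entire, and it vanishes by Lemma \ref{vanishing}.
\end{proof}

This completes the proof of Theorem \ref{summary}(ii).

\section{Independence of the presentation}

We now prove the main assertion, Theorem \ref{summary}(iii).

\begin{theorem}\label{main}
All shortest presentations $(\sigma,w)$ of a labelled link pattern $\pa$ give the same function $\Ep(\pa)=\sigma^\mu\,\Cd_w\,\Eo$.
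\end{theorem}

\begin{proof}
Let $(\sigma,w)$ be shortest. Then $w$ is increasing on the loose nodes, since a descent $w(j)>w(j+1)$ with $r<j<n$ would make $(\sigma,ws_j)$ a shorter presentation.

If $(\sigma,w)$ is not sorted, we therefore have $w(n+k)>w(n+k+1)$ for some $1\leq k<r$. Write $w=w's_{n+k}$, so that $\ell(w')=\ell(w)-1$. By \eqref{patternflip} the pair $(\sigma s_k,w's_k)$ is another presentation of $\pa$. Since $\ell(w's_k)\leq\ell(w)$, it is shortest too, and $\ell(w's_k)=\ell(w')+1$. Corollary \ref{words} and \eqref{flip} give
$$(\sigma s_k)^\mu\,\Cd_{w's_k}\,\Eo
=\sigma^\mu\,\Cd_{w'}\big(s_k^\mu\,\Cd_k\,\Eo\big)
=\sigma^\mu\,\Cd_{w'}\big(\Cd_{n+k}\,\Eo\big)
=\sigma^\mu\,\Cd_w\,\Eo\,.$$
The permutation $w's_k$ agrees with $w'$ on the sources, so it has one inversion fewer among them than $w$. Repeating the step, we arrive at the unique sorted presentation of $\pa$ without changing the function.
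\end{proof}

\begin{example}
Let $m=6$, $r=3$, and let $\pa=((6,1),(5,2),(4,3))$ consist of three nested arrows. Starting with all crossings among the sources, the proof runs through the presentations
$$(\id,\,s_4s_5s_4)\to(s_1,\,s_1s_4s_5)\to(s_1s_2,\,s_1s_2s_4)\to(s_1s_2s_1,\,s_1s_2s_1)\,.$$
\end{example}

A reduced word of a shortest $w$ never exchanges two loose nodes. By \eqref{weights} each of its parameters involves some $\mu_k$, so by \eqref{quadratic} each of its operations is injective. Hence $\Ep(\pa)$ is a nonzero pure function. The precise form of Theorem \ref{summary}(iv) is as follows.

\begin{corollary}\label{action}
Let $\nu=v_i-v_{i+1}$, where $v_1,\dots,v_m$ are the weights of $\Ep(\pa)$. Then
$$\Cd_i\,\Ep(\pa)=\begin{cases}
\Ep(s_i\pa)&\text{if }\ell(s_i\pa)>\ell(\pa)\,,\\
F(h,\nu)F(h,-\nu)\,\Ep(s_i\pa)&\text{if }\ell(s_i\pa)<\ell(\pa)\,,\\
0&\text{if $i$ and $i+1$ are loose in $\pa$}\,,
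\end{cases}$$
and there are no other cases.
\end{corollary}

\begin{proof}
Let $(\sigma,w)$ be a shortest presentation of $\pa$. In the first case $(\sigma,s_iw)$ is a shortest presentation of $s_i\pa$, and Theorem \ref{main} applies. The second case follows from the first, applied to $s_i\pa$, and from \eqref{quadratic}. In the third case $s_iw=ws_j$ for some $r<j<n$, and this permutation is longer than $w$. So $\Cd_i\Cd_w\Eo=\Cd_w\Cd_j\Eo$, while
$$\Cd_j\Eo=\big(F(x_{j+1}-x_j,-h)+F(x_j-x_{j+1},h)\big)\,\Eo=0\,.$$

Finally, suppose that $i$, $i+1$ are not both loose. Then $s_iw$ is increasing on the loose nodes. It therefore differs from the permutation in a shortest presentation of $s_i\pa$ by a simultaneous permutation of sources and targets, which is even. So $\ell(s_i\pa)$ and $\ell(\pa)$ have opposite parity.
\end{proof}

\begin{remark}
Sorting also gives the normalized statement \cite[Theorem 15.1]{We}, which we have not used. Put $\Cbar_i^\nu=\Cc_i^\nu/F(\nu,h)$, and let factors depending only on $h$ and the $\mu_k$ leave the weights unchanged. The braid and flip relations persist, because both sides are divided by the same factor. The relation \eqref{quadratic} becomes $\Cbar_i^\nu\Cbar_i^{-\nu}=\id$ for $\nu\neq\pm h$. If $w'$ is increasing on the loose nodes, the parameters $\pm h$ do not occur along its reduced words. Hence $\Cbar^\diamond_{w's_j}\Eo=\Cbar^\diamond_{w'}\Cbar^\diamond_j\Eo$ for $j=k$ and $j=n+k$, $1\leq k<r$, whether the length goes up or down. The sorting step therefore preserves $\sigma^\mu\Cbar^\diamond_w\Eo$ for every presentation with $w$ increasing on the loose nodes.
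\end{remark}

\section{Geometric interpretation}

It remains to identify the functions $\Ep(\pa)$ with characteristic classes. This is the usual fixed point computation, as in \cite{RiWe} and \cite[\S20]{We}. Nothing above depends on it.
\medskip

The torus $(\C^*)^m\times\C^*$ acts on matrices by conjugation and scaling, with characters $x_1,\dots,x_m,u$. The scaling makes $0$ the only fixed matrix, so there is no need to restrict to upper-triangular ones. Let $Z$ be a smooth variety with an action of this torus, finitely many fixed points, and a proper equivariant map to $\mathrm{End}(\C^m)$. Let $D$ be an invariant simple normal crossing divisor with no multiplicity equal to $1$. The localized push-forward of the Borisov--Libgober class is
\begin{equation}\label{localization}
E(Z,D)=\sum_p\ \prod_\chi F\big(\chi,(1-d_\chi)h\big)\,,
\end{equation}
see \cite[\S2.4]{RiWe}. Here $p$ runs over the fixed points and $\chi$ over the tangent characters at $p$. The number $d_\chi$ is the multiplicity of the component of $D$ through $p$ with normal direction $\chi$, or $0$ if there is none.
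\medskip

The closure $X^{\min}$ of the orbit of $N_{\pmin}$ is the linear space of matrices supported at the entries $(k,n+j)$ with $1\leq k\leq j\leq r$. Let $D_k$ be its $\B$-invariant hyperplane on which the entry $(k,n+k)$ vanishes. Choose a shortest presentation $(\sigma,w)$ of $\pa$ and a reduced word $w=s_{i_1}\cdots s_{i_\ell}$. With $P_i=\B\cup\B s_i\B$, the action map from
$$Z=P_{i_1}\times_\B\dots\times_\B P_{i_\ell}\times_\B X^{\min}$$
is a resolution of the orbit closure of $N_\pa$; see \cite{BePe} and \cite[\S8]{We}.

Introduce variables $\lambda_k$ by $\mu_k=(1-\lambda_k)h$, and equip $X^{\min}$ with the divisor $\sum_k\lambda_{\sigma(k)}D_k$. At each stage of the tower, pass from a pair $(Z',D')$ to
$$Z''=P_i\times_\B Z'\,,\qquad D''=P_i\times_\B D'+d\,(\B\times_\B Z')\,,$$
where $d\neq1$ is an integral combination of $1,\lambda_1,\dots,\lambda_r$. Since $Z''\to P_i/\B=\PP^1$ is locally trivial, $D''$ is again a $\B$-invariant simple normal crossing divisor.

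\begin{theorem}
Exactly one choice of the multiplicities $d$ makes the class pure at every stage. For the resulting divisor $D$ on $Z$ we have $E(Z,D)=\Ep(\pa)$.
\end{theorem}

\begin{proof}
For $X^{\min}$ the formula \eqref{localization} gives $\sigma^\mu\Eo$. Each fixed point $p\in Z'$ yields two fixed points $[1,p]$ and $[s_i,p]$ of $Z''$. At the first one we find the characters and multiplicities of $p$, together with the character $x_{i+1}-x_i$, for which $d_\chi=d$. At the second one the characters of $p$ are transformed by $s_i$, and the new character is $x_i-x_{i+1}$, with $d_\chi=0$. Therefore
$$E(Z'',D'')=\Cc_i^{(1-d)h}\,E(Z',D')\,.$$
By Lemma \ref{admissible} this is pure for exactly one $d$, and then the operation is $\Cd_i$. By induction $E(Z,D)=\Cd_w\,\sigma^\mu\Eo=\Ep(\pa)$.
\end{proof}

This proves part (v), and with it Theorem \ref{summary}.

\end{document}
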